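\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\FQ}{\mathbb{F}_{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Jac}{\mathcal{J}}
\newcommand{\allone}{\mathbf{1}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PG}{PG}

\title[Grassmann and skew lines graphs]{A short computation of the Smith and critical groups
of the Grassmann graph of lines and of the skew lines graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{elementary divisors, Smith normal form, critical group, Grassmann graph, Singer cycle, Jacobi sum}
\subjclass[2020]{05C50}

\begin{document}

\begin{abstract}
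We give a short proof of the theorem of Ducey and Sin that determines the Smith and
critical groups of the Grassmann graph of lines in $\PG(n-1,q)$ and of its complement.
The proof uses linear algebra, the characters of a cyclic group and
Stickelberger's theorem.
\end{abstract}
\maketitle

\section{Introduction}
The adjacency and Laplacian matrices of a graph act on the free abelian group on its
vertices. The cokernel of the first is the {\it Smith group} of the graph, and the
torsion subgroup of the cokernel of the second is the {\it critical group}, or sandpile
group. Ducey and Sin \cite{DS} found both groups for two graphs whose vertices are the
lines of $\PG(n-1,q)$: the Grassmann graph, in which lines are adjacent when they meet,
and its complement, the skew lines graph. We give a simpler proof of their result, for
all $n\geq4$, all $q$ and all primes.

The proof in \cite{DS} has two halves, both resting on the modular representation theory
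of $\GL(n,q)$. At the characteristic $p$ it quotes a theorem of Brouwer, Ducey and Sin
\cite{BDS}. That theorem depends on the work of Chandler, Sin and Xiang \cite{CSX} on
point-subspace incidence, and through it on the submodule lattices of Bardoe and Sin
\cite{BS} and on Wan's estimates for character sums \cite{Wan}. At a prime $\ell\neq p$
it uses James's results on Specht modules \cite{James}, and the argument divides into more
than twenty cases according to the matrix and the $q$-binomial coefficients that $\ell$
divides. We need none of these results. All four matrices are expressed through the
point-line incidence matrix and reduced together to blocks of size at most three, once
for $p$ and once for all the other primes.

Several ingredients have earlier sources. Singer cycles are used in \cite{BDS} to
diagonalize two incidence maps in compatible bases. They were combined with
Stickelberger's theorem for points and hyperplanes in \cite{EHKX} and in unpublished
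work of Liebler (see \cite{survey}), and Jacobi sums serve a similar purpose for Paley
graphs in \cite{Paley}. Our Lemma~\ref{linesum} is a form of the main theorem of
\cite{CSX} for lines, for which we give a direct proof. The tuples occurring in it go back
to Hamada \cite{Hamada}, and splittings of digits like the one in Lemma~\ref{split} are
familiar from the study of power sums of polynomials over $\Fq$ \cite{Sheats,Gekeler}.
Away from $p$, our reduction is a $q$-analogue, for lines, of the one obtained for
subsets of a set by Ducey, Engelthaler, Gathje, Jones, Pfaff and Plute \cite{subsets},
who built on work of Wilson \cite{Wilson} and Bier \cite{Bier}.

The theorem is stated in \S\ref{params}, and \S\ref{general} contains a lemma common to
both halves of the proof. The prime $p$ is treated in \S\ref{charp}. In
\S\ref{crosschar} the problem at the other primes is reduced to a single $3\times3$ matrix,
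which is evaluated for the Grassmann graph in \S\ref{grassmann} and for the skew lines
graph in \S\ref{skew}. An appendix, not needed for the proof, matches our formulas with
the cases listed in \cite{DS}.

\section{The graphs and their groups}\label{params}
Fix $n\geq4$ and $q=p^t$, and let $V=\Fq^n$. Points, lines and planes are the subspaces
of $V$ of dimensions $1$, $2$ and $3$, and $\LL_1$, $\LL_2$ are the sets of points and
of lines. We write $\Gamma$ for the skew lines graph, $A$ and $L$ for its adjacency and
Laplacian matrices, $k$ for its valency, and $S(\Gamma)$ and $K(\Gamma)$ for its Smith
and critical groups. For the Grassmann graph we write $\Gamma'$, $A'$, $L'$ and $k'$.
With $[i]=(q^i-1)/(q-1)$, put
\[
\theta=q+1,\qquad \rho=[n-1],\qquad u=[n],\qquad v=u\rho/\theta,\qquad m=\rho-1=q[n-2].
\]
There are $u$ points and $v$ lines, with $\theta$ points on a line and $\rho$ lines on a
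point. Note that $u+m=\theta\rho$ and $\rho-\theta=q^2[n-3]$. Put $f=u-1$ and $g=v-u$.
Since $\rho>2\theta$, we have $g>f$.

Let $N$ be the $u\times v$ incidence matrix of points and lines. Matrices act on columns,
so $N$ sends a line to the sum of its points. If $J$ denotes a square all-one matrix,
then
\begin{equation}\label{gram}
N^\top N=\theta I+A',\qquad NN^\top=mI+J.
\end{equation}
The valencies are $k'=\theta m$ and
\[
k=v-\theta\rho+q=\frac{(u-\theta)(\rho-\theta)}{\theta}=q^4\,\frac{[n-2][n-3]}{\theta}.
\]
We also need the positive integers
\begin{equation}\label{rs}
\begin{aligned}
r_{A'}&=m-\theta, &
r_L&=k+\rho-\theta=\frac{u(\rho-\theta)}{\theta},\\
s_L&=k-q=\frac{\rho(u-\theta^2)}{\theta},\quad &
\mu&=r_L-\theta(\rho-\theta)=\frac{(\rho-\theta)(u-\theta^2)}{\theta}.
\end{aligned}
\end{equation}

For integers $x$ and $c$, set
\[
T=N^\top N-cJ,\qquad X=xI-T,\qquad \kappa=x-\theta\rho+cv.
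\]
Then $X\allone=\kappa\allone$, where $\allone$ is the sum of all lines. By (\ref{gram})
and the equation $A=J-I-A'$, the following are instances of $X$.
\begin{equation}\label{four}
\begin{array}{c|cccc}
X&x&c&x-m&\kappa\\ \hline
L'&\theta\rho&0&u&0\\
-A'&\theta&0&-r_{A'}&-k'\\
-L&-s_L&1&-r_L&0\\
A&q&1&\theta-\rho&k
\end{array}
\end{equation}

Let $d_\lambda$ be the number of ways to write $\lambda$ as an ordered sum of $n$
integers from $\{0,\dots,p-1\}$. For $\vec s=(s_j)\in\{1,\dots,n-1\}^t$, with $j$ running
over $\Z/t\Z$, put
\[
d(\vec s)=\prod_j d_{ps_{j+1}-s_j},\qquad
\gamma(\vec s)=\#\{j\mid s_j=1\text{ or }s_j=n-1\}.
\]
Let $\delta=\gcd(\theta,u)$, which is $\theta$ for even $n$ and $1$ for odd $n$. We write
$C_a$ for a cyclic group of order $a$. The subscripts $p$ and $p'$ denote the Sylow
$p$-subgroup of a finite abelian group and its complement.

\begin{theorem}[Ducey and Sin \cite{DS}]\label{main}
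There are isomorphisms
\begin{enumerate}
\item[(a)] $K(\Gamma')\cong C_\delta\oplus C_{\theta^2/\delta}\oplus
(C_{\theta\rho u})^{f-1}\oplus(C_{\theta\rho})^{g-f}$;
\item[(b)] $S(\Gamma')\cong C_\delta\oplus C_{k'r_{A'}/\delta}\oplus
(C_{\theta r_{A'}})^{f-1}\oplus(C_\theta)^{g-f+1}$;
\item[(c)] $K(\Gamma)_{p'}\cong\bigl(C_\mu\oplus(C_{r_Ls_L})^{f-1}\oplus
(C_{s_L})^{g-f}\bigr)_{p'}$;
\item[(d)] $S(\Gamma)_{p'}\cong C_{k/q^4}\oplus(C_{[n-3]})^{f}$;
\item[(e)] $S(\Gamma)_p\cong C_{q^4}\oplus K(\Gamma)_p$, and
\[
K(\Gamma)_p\cong(C_q)^{g-f}\oplus\bigoplus_{\vec s\in\{1,\dots,n-1\}^t}
\bigl(C_{p^{\gamma(\vec s)}}\oplus C_{p^{3t-\gamma(\vec s)}}\bigr)^{d(\vec s)}.
\]
\end{enumerate}
\end{theorem}

\section{A general lemma on modules}\label{general}
The image of $T$ has small rank, and the next lemma allows us to discard most of the
domain. Its proof follows the pattern of Schanuel's lemma.

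\begin{lemma}\label{shrink}
Let $R$ be a PID, $M$ a free $R$-module of rank $v$, and $T$ an endomorphism of $M$ whose
image lies in a direct summand $U$ of rank $u$. Suppose that $f\leq g=v-u$ and that
\[
T(M)=T(U)+Rz_1+\dots+Rz_f.
\]
Let $\tilde z_1,\dots,\tilde z_f$ be a basis of $R^f$, and let $\tilde T$ be the
endomorphism of $U\oplus R^f$ that agrees with $T$ on $U$ and sends $\tilde z_i$ to
$z_i$. Then for every $x\in R$,
\[
\coker(xI-T)\cong\coker(xI-\tilde T)\oplus(R/xR)^{g-f}.
\]
\end{lemma}
\begin{proof}
Write $M=U\oplus U'$, and let $\hat T$ be the endomorphism of $U\oplus U'\oplus R^f$
extending both $T$ and $\tilde T$. By hypothesis $M$ and $U\oplus R^f$ have the same
image under $\hat T$. If we subtract from each $\tilde z_i$ an element of $M$ with the
same image, we obtain a basis of a complement to $M$ on which $\hat T$ vanishes. So
$\hat T$ is similar to $T\oplus0_f$. In the same way, by subtracting elements of
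$U\oplus R^f$ from a basis of $U'$, we see that $\hat T$ is similar to
$\tilde T\oplus0_g$. Hence
\[
\coker(xI-T)\oplus(R/xR)^f\cong\coker(xI-\tilde T)\oplus(R/xR)^g.
\]
The structure theorem for finitely generated $R$-modules lets us cancel $(R/xR)^f$.
\end{proof}

\section{The elementary divisors at $p$}\label{charp}
Put $Q=q^n$ and identify $V$ with $\FQ$. The points then form the cyclic group
$G=\FQ^\times/\Fq^\times$ of order $u$, which acts on points and on lines by
multiplication. In this section $R$ is the ring obtained from the $p$-adic integers by
adjoining a primitive $(Q-1)$-th root of unity. It is a discrete valuation ring with
maximal ideal $pR$, so the $p$-elementary divisors of an integer matrix may be computed
over $R$. Let $\nu$ be its valuation, with $\nu(p)=1$. The integers $\theta$, $u$ and $v$
are units of $R$. Put $M=R^{\LL_2}$.

\subsection{Reduction to sums over lines}
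For a character $\chi\colon G\to R^\times$ and a line $W$, define
\[
\chi(W)=\sum_{P\subset W}\chi(P),\qquad \alpha(\chi)=\min_{W\in\LL_2}\nu(\chi(W)).
\]
We identify $\chi$ with the vector $\sum_P\chi(P)P$, so that
$N^\top\chi=\sum_W\chi(W)W$. If $\chi\neq1$, then $NN^\top\chi=m\chi$ by (\ref{gram}),
and therefore
\begin{equation}\label{alphabound}
\alpha(\chi)\leq\nu(m)=t.
\end{equation}

\begin{lemma}\label{pblocks}
Over $R$ we have
\[
\coker X\cong R/\kappa R\oplus(R/xR)^{g-f}\oplus\bigoplus_{\chi\neq1}
\coker\begin{pmatrix}x-m&-p^{\alpha(\chi)+\alpha(\chi^{-1})}\\0&x\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
Put $w_1=\allone$, and $w_\chi=p^{-\alpha(\chi)}N^\top\chi$ for $\chi\neq1$. These $u$
vectors are nonzero modulo $p$, and $G$ acts on them by the characters $\chi^{-1}$, which
remain distinct modulo $p$. So they are independent modulo $p$ and form a basis of a
direct summand $U$ of $M$. For $\chi\neq1$ we have $Jw_\chi=0$ and $Tw_\chi=mw_\chi$.

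By orthogonality of characters, $NW=u^{-1}\sum_\chi\chi^{-1}(W)\,\chi$ for each line
$W$. Hence
\[
TW=\Bigl(\frac{\theta^2}{u}-c\Bigr)\allone
+\frac1u\sum_{\chi\neq1}\chi^{-1}(W)\,p^{\alpha(\chi)}w_\chi ,
\]
and the first term on the right equals $v^{-1}T\allone$. Thus $T(M)$ lies in $U$. It is
stable under $G$, whose order is a unit, so it is the direct sum of its projections to
the summands $Rw_\chi$. By the displayed formula, these are generated by $T\allone$ and
by the $f$ vectors $z_\chi=p^{\alpha(\chi)+\alpha(\chi^{-1})}w_\chi$ with $\chi\neq1$. Now
apply Lemma~\ref{shrink}. The map $xI-\tilde T$ multiplies $\allone$ by $\kappa$ and acts
on each pair $(w_\chi,\tilde z_\chi)$ by the matrix in the statement.
\end{proof}

It remains to find $\alpha(\chi)$. We first solve the problem about digits to which this
will be reduced.

\subsection{Digits}
A {\it word} is a family $h=(h_i)$ of nonnegative integers indexed by $\Z/nt\Z$. Its
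{\it value} is $\sum_ih_ip^i\in\Z/(Q-1)\Z$. For $j\in\Z/t\Z$ let $\lambda_j(h)$ be the sum
of the $n$ entries $h_i$ with $i\equiv j\pmod t$. The {\it type} $\vec s(h)=(s_j(h))$ is
the unique rational solution of
\begin{equation}\label{type}
\lambda_j(h)=ps_{j+1}-s_j\qquad(j\in\Z/t\Z),
\end{equation}
namely $s_j=(q-1)^{-1}\sum_{i=0}^{t-1}p^i\lambda_{j+i}(h)$. This formula shows that the
type is additive in $h$, that its entries are positive if $h\neq0$, and that they are
integers exactly when the value of $h$ is a multiple of $q-1$.

Let $\Omega$ be the set of nonzero multiples of $q-1$ in $\Z/(Q-1)\Z$. The {\it digits} of
$a\in\Omega$ are the base $p$ digits of its least positive representative. They form a
word, whose type we call $\vec s(a)$. By (\ref{type}) their sum is
$(p-1)\sum_js_j(a)$. The digits of $a$ and of $-a$ add up to the word $(p-1,\dots,p-1)$,
which has type $(n,\dots,n)$. Hence
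\begin{equation}\label{dual}
s_j(-a)=n-s_j(a),\qquad 1\leq s_j(a)\leq n-1.
\end{equation}
Each $\vec s\in\{1,\dots,n-1\}^t$ is the type of exactly $d(\vec s)$ elements of
$\Omega$, since (\ref{type}) prescribes only the sum of the $n$ digits in each class
modulo $t$.

\begin{lemma}\label{split}
Let $a\in\Omega$. As $b$, $b'$ range over the elements of $\Omega$ with $b+b'=a$, the
least value of $\sum_j\bigl(s_j(b)+s_j(b')-s_j(a)\bigr)$ is $\#\{j\mid s_j(a)=1\}$.
\end{lemma}
\begin{proof}
If $h_{i-1}\geq p$, we may {\it carry} into position $i$, subtracting $p$ from $h_{i-1}$
and adding $1$ to $h_i$. This preserves the value. By (\ref{type}) it lowers $s_j$ by $1$
for the class $j$ of $i$, and fixes the rest of the type. Each carry lowers $\sum_ih_i$,
so repeated carrying takes a nonzero word to a nonzero word with all entries less than $p$.

Applying this to the sum of the digit words of $b$ and $b'$, we reach the digits of $a$.
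Together with (\ref{dual}), this gives
\begin{equation}\label{lower}
s_j(b)+s_j(b')\geq\max\{2,s_j(a)\}\qquad\text{for all }j.
\end{equation}
It suffices to find $b$ and $b'$ for which the reverse inequalities hold.

Start from the digits of $a$. If $s_j(a)=1$, the digits in class $j$ have sum
$ps_{j+1}(a)-1>0$, so we can undo a carry into some position of that class. Doing this once
for each such $j$, we get a word $h$ with value $a$ and type $s_j=\max\{2,s_j(a)\}$. Put
\[
y_j=\min_{i\geq0}p^i(s_{j+i}-1),\qquad\text{so that}\qquad
1\leq y_j=\min\{s_j-1,\;py_{j+1}\}.
\]
The integer $py_{j+1}-y_j$ is nonnegative. If it is not zero, then $y_j=s_j-1$ and
\[
py_{j+1}-y_j\leq p(s_{j+1}-1)-(s_j-1)\leq\lambda_j(h).
\]
We can therefore write $h$ as a sum of words $h'+h''$ with $\lambda_j(h')=py_{j+1}-y_j$
for all $j$. Their types $(y_j)$ and $(s_j-y_j)$ consist of integers between $1$ and
$n-2$. In particular $h'$ and $h''$ are nonzero, and carrying takes neither of them to
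$(p-1,\dots,p-1)$. So it takes them to the digits of two elements $b,b'\in\Omega$, and we
have $b+b'=a$ and $s_j(b)+s_j(b')\leq s_j$.
\end{proof}

\subsection{Jacobi sums}
Identify $R/pR$ with $\FQ$ and let $\omega\colon\FQ^\times\to R^\times$ be the
Teichm\"uller character. The nontrivial characters of $G$ are the $\omega^a$ with
$a\in\Omega$. We extend every character of $\FQ^\times$, including the trivial one, by
the value $0$ at $0$, and put $\Jac(\psi,\chi)=\sum_{z\in\FQ}\psi(z)\chi(1-z)$. We use the
following classical result.

\begin{theorem}[Stickelberger \cite{Stick}; see {\cite[Theorem 3.4]{Paley}}]\label{stick}
Let $\sigma(a)$ be the sum of the base $p$ digits of the least nonnegative residue of $a$
modulo $Q-1$. If none of $a$, $b$, $a+b$ is divisible by $Q-1$, then
\[
\nu\bigl(\Jac(\omega^{-a},\omega^{-b})\bigr)=\frac{\sigma(a)+\sigma(b)-\sigma(a+b)}{p-1}.
\]
\end{theorem}

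The sums $\chi(W)$ need not be evaluated one at a time. Only their least valuation matters,
and a Fourier transform preserves it.

\begin{lemma}\label{linesum}
For $a\in\Omega$ we have $\alpha(\omega^a)=\#\{j\mid s_j(a)=1\}$.
\end{lemma}
\begin{proof}
Let $\chi=\omega^a$, and for $z\in\FQ^\times$ put
\[
F(z)=1+\sum_{y\in\Fq}\chi(y-z).
\]
As $\chi$ is trivial on $\Fq^\times$, this is a function on $G$. If $z\notin\Fq$, then
$F(z)=\chi(W)$ for the line $W$ spanned by $1$ and $z$. If $z\in\Fq^\times$, then $F(z)=q$.
Every line is a $G$-translate of one containing $1$, and translation multiplies $\chi(W)$
by a unit. In view of (\ref{alphabound}), it follows that
$\alpha(\chi)=\min_{z}\nu(F(z))$.

The character table of $G$ is invertible over $R$. Hence $\alpha(\chi)$ is also the least
valuation, over all characters $\psi$ of $G$, of
\begin{equation}\label{fourier}
\sum_{z\in G}\psi(z)F(z)=\sum_{z\in G}\psi(z)+\sum_{z\in G}\psi(z)\chi(z)+\Jac(\psi,\chi).
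\end{equation}
Here the second sum on the right comes from $y=0$. The terms with $y\neq0$ give the Jacobi
sum, because $\psi(z)\chi(y-z)=\psi(z/y)\chi(1-z/y)$, and $z/y$ runs once through
$\FQ^\times$ as $y$ runs through $\Fq^\times$ and $z$ through coset representatives.

If $\psi=1$ or $\psi=\chi^{-1}$, then $\Jac(\psi,\chi)=-1$, so (\ref{fourier}) equals
$u-1=q\rho$ and has valuation $t$. The other characters are the $\psi=\omega^{-b}$ for which
both $b$ and $b'=a-b$ lie in $\Omega$. For these, (\ref{fourier}) equals
$\Jac(\omega^{-b},\omega^a)$. By Theorem~\ref{stick} and (\ref{dual}), its valuation is
\[
\sum_j\bigl(s_j(b)+s_j(-a)-s_j(-b')\bigr)=\sum_j\bigl(s_j(b)+s_j(b')-s_j(a)\bigr).
\]
By Lemma~\ref{split} the least of these numbers is $\#\{j\mid s_j(a)=1\}$, which is at
most $t$.
\end{proof}

\subsection{Skew lines, $A$ and $L$}
For $\chi=\omega^a$, Lemma~\ref{linesum} and (\ref{dual}) give
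\[
\alpha(\chi)+\alpha(\chi^{-1})=\gamma(\vec s(a))\leq t.
\]
Let $X$ be $A$ or $-L$. Since $\nu(k)=4t$ and $\nu(\rho-\theta)=2t$, we see from
(\ref{rs}) and (\ref{four}) that $\nu(x)=t$ and $\nu(x-m)=2t$. So the entries of the block
for $\chi$ in Lemma~\ref{pblocks} have greatest common divisor $p^{\gamma}$, where
$\gamma=\gamma(\vec s(a))$, and its determinant has valuation $3t$. Its elementary divisors
are therefore $p^\gamma$ and $p^{3t-\gamma}$. Each type $\vec s$ occurs $d(\vec s)$ times,
and the summand $R/\kappa R$ is $R/q^4R$ for $A$ and is free for $-L$. This proves
Theorem~\ref{main}(e).

\subsection{Grassmann, $A'$ and $L'$}
For $-A'$ and $L'$ both $x$ and $x-m$ are units, so Lemma~\ref{pblocks} leaves only
$R/\kappa R$. As $\nu(k')=t$, we get $S(\Gamma')_p\cong C_q$ and $K(\Gamma')_p=0$. These are
the $p$-parts of the groups in Theorem~\ref{main}(b) and (a).

\section{The elementary divisors away from $p$}\label{crosschar}
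From now on $R=\Z[1/p]$ and $M=R^{\LL_2}$. Tensoring a finite abelian group with $R$ leaves
its $p'$-part, so all primes $\ell\neq p$ are treated at once.

\begin{lemma}\label{lblocks}
Over $R$ we have
\[
\coker X\cong\coker E\oplus\bigl(R/x(x-m)R\bigr)^{f-1}\oplus(R/xR)^{g-f},
\]
where
\[
E=\begin{pmatrix}\kappa&c\rho-\theta&c\\0&x-m&-\theta\\0&0&x\end{pmatrix}.
\]
\end{lemma}
\begin{proof}
Number the points $P_0,\dots,P_f$, and let $w_i=N^\top P_i$ be the sum of the lines through
$P_i$. Write $\epsilon$ for the sum of the coordinates of a vector, so that
$\epsilon(Ny)=\theta\epsilon(y)$ for $y\in M$.

We find the image of $N$ as in \cite[Theorem 3.1]{CSX}. Given two points $P$ and $P'$,
choose a plane containing both. Its lines through $P$ cover $P$ exactly $q+1$ times and
each of its other points once. So $N$ maps the sum of its lines through $P$, minus the sum
of its lines through $P'$, to $q(P-P')$. As $q$ is a unit, $N(M)$ contains every vector
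with coordinate sum zero. Since $\epsilon(N(M))=\theta R$, we conclude that
\begin{equation}\label{image}
N(M)=R\,\theta P_0+\sum_{i=1}^fR(P_i-P_0).
\end{equation}

For $0\leq i<f$ choose $y_i\in M$ with $Ny_i=P_i-P_f$. The dot product of $y_i$ with $w_i$
is $1$, and its dot products with $\allone$ and with the other $w_j$, $j<f$, are $0$. Hence
$\allone,w_0,\dots,w_{f-1}$ are independent modulo every prime of $R$, and so they form a
basis of a direct summand $U$ of rank $u$. Since $\sum_{i=0}^fw_i=\theta\allone$, we also
have $w_f\in U$. Therefore $T(M)\subseteq U$.

By (\ref{gram}),
\[
Nw_0=mP_0+\sum_{i=0}^fP_i=\rho\cdot\theta P_0+\sum_{i=1}^f(P_i-P_0),
\]
so $Nw_0$ can replace the generator $P_f-P_0$ in (\ref{image}). Now
$Ty=N^\top(Ny)-c\,\theta^{-1}\epsilon(Ny)\allone$ is a linear function of $Ny$. It follows
that $T(M)$ is generated by $Tw_0$ and the $f$ vectors
\[
z_0=\theta w_0-c\allone,\qquad z_i=w_i-w_0\quad(1\leq i<f).
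\]
Thus Lemma~\ref{shrink} applies. On the basis $\allone,w_0,z_1,\dots,z_{f-1}$ of $U$ we
have, again by (\ref{gram}),
\[
T\allone=(\theta\rho-cv)\allone,\qquad Tw_0=(\theta-c\rho)\allone+mw_0,\qquad Tz_i=mz_i.
\]
So $xI-\tilde T$ acts on the triple $(\allone,w_0,\tilde z_0)$ by $E$. On each pair
$(z_i,\tilde z_i)$ with $1\leq i<f$ it acts by
$\left(\begin{smallmatrix}x-m&-1\\0&x\end{smallmatrix}\right)$, whose cokernel is
$R/x(x-m)R$.
\end{proof}

To finish, we substitute the four rows of (\ref{four}) into Lemma~\ref{lblocks}. Recall
that the product of the first $i$ invariant factors of a matrix is the greatest common
divisor of its $i\times i$ minors.

\section{Grassmann, $L'$ and $A'$}\label{grassmann}
For $L'$ and $-A'$ the matrix $E$ is, respectively,
\[
\begin{pmatrix}0&-\theta&0\\0&u&-\theta\\0&0&\theta\rho\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-\theta m&-\theta&0\\0&\theta-m&-\theta\\0&0&\theta\end{pmatrix}.
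\]
The entries of the first have greatest common divisor $\delta$. Its nonzero $2\times2$
minors are $\theta^2$, $-\theta^2\rho$ and $\theta\rho u=\theta^2v$. Its Smith normal form is
therefore $\diag(\delta,\theta^2/\delta,0)$, which completes the proof of
Theorem~\ref{main}(a).

In the second, add the last row to the middle row. This splits off the entry $\theta$. The
remaining $2\times2$ block has determinant $k'r_{A'}$, and its entries have greatest common
divisor $\gcd(\theta,m)$, which is $\delta$ because $u+m=\theta\rho$. So $E$ is equivalent to
$\diag(\delta,k'r_{A'}/\delta,\theta)$, which completes the proof of Theorem~\ref{main}(b).

\section{Skew lines, $L$ and $A$}\label{skew}
For $-L$ and $A$ the matrix $E$ is, respectively,
\[
\begin{pmatrix}0&\rho-\theta&1\\0&-r_L&-\theta\\0&0&-s_L\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}k&\rho-\theta&1\\0&\theta-\rho&-\theta\\0&0&q\end{pmatrix}.
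\]
The first has an entry $1$, and by (\ref{rs}) its nonzero $2\times2$ minors are $\mu$,
$-\rho\mu$ and $v\mu$. Its Smith normal form is $\diag(1,\mu,0)$, which gives
Theorem~\ref{main}(c).

In the second, use the unit $q$ to clear the rest of the last column, and then add the middle
row to the first. The result is $\diag(k,-q^2[n-3],q)$. Since $x=q$ and
$x(x-m)=-q^3[n-3]$, we obtain Theorem~\ref{main}(d), and the theorem is proved.\qed

\begin{thebibliography}{99}

\bibitem{BS}
M.~Bardoe and P.~Sin, \emph{The permutation modules for $\GL(n+1,\Fq)$ acting on
$\mathbb P^n(\Fq)$ and $\Fq^{n+1}$}, J. London Math. Soc. (2) \textbf{61} (2000), 58--80.

\bibitem{Bier}
T.~Bier, \emph{Remarks on recent formulas of Wilson and Frankl}, European J. Combin.
\textbf{14} (1993), 1--8.

\bibitem{BDS}
A.~E. Brouwer, J.~E. Ducey, and P.~Sin, \emph{The elementary divisors of the incidence
matrix of skew lines in $\PG(3,q)$}, Proc. Amer. Math. Soc. \textbf{140} (2012), 2561--2573.

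\bibitem{CSX}
D.~B. Chandler, P.~Sin, and Q.~Xiang, \emph{The invariant factors of the incidence matrices
of points and subspaces in $\PG(n,q)$ and $\mathrm{AG}(n,q)$}, Trans. Amer. Math. Soc.
\textbf{358} (2006), 4935--4957.

\bibitem{Paley}
D.~B. Chandler, P.~Sin, and Q.~Xiang, \emph{The Smith and critical groups of Paley graphs},
J. Algebraic Combin. \textbf{41} (2015), 1013--1022.

\bibitem{subsets}
J.~E. Ducey, L.~Engelthaler, J.~Gathje, B.~Jones, I.~Pfaff, and J.~Plute, \emph{Integer
diagonal forms for subset intersection relations}, arXiv:2310.09227.

\bibitem{DS}
J.~E. Ducey and P.~Sin, \emph{The Smith group and the critical group of the Grassmann graph
of lines in finite projective space and of its complement}, Bull. Inst. Math. Acad. Sin.
(N.S.) \textbf{13} (2018), 411--442; arXiv:1706.01294.

\bibitem{EHKX}
R.~Evans, H.~D.~L. Hollmann, C.~Krattenthaler, and Q.~Xiang, \emph{Gauss sums, Jacobi sums,
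and $p$-ranks of cyclic difference sets}, J. Combin. Theory Ser. A \textbf{87} (1999),
74--119.

\bibitem{Gekeler}
E.-U. Gekeler, \emph{Goss polynomials, $q$-adic expansions, and Sheats compositions},
arXiv:2104.13219.

\bibitem{Hamada}
N.~Hamada, \emph{On the $p$-rank of the incidence matrix of a balanced or partially balanced
incomplete block design and its applications to error correcting codes}, Hiroshima Math. J.
\textbf{3} (1973), 153--226.

\bibitem{James}
G.~D. James, \emph{Representations of general linear groups}, London Math. Soc. Lecture Note
Series, vol.~94, Cambridge University Press, 1984.

\bibitem{Sheats}
J.~T. Sheats, \emph{The Riemann hypothesis for the Goss zeta function for $\Fq[T]$},
J. Number Theory \textbf{71} (1998), 121--157.

\bibitem{survey}
P.~Sin, \emph{Smith normal forms of incidence matrices}, Sci. China Math. \textbf{56} (2013),
1359--1371.

\bibitem{Stick}
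L.~Stickelberger, \emph{Ueber eine Verallgemeinerung der Kreistheilung}, Math. Ann.
\textbf{37} (1890), 321--367.

\bibitem{Wan}
D.~Wan, \emph{A Chevalley--Warning approach to $p$-adic estimates of character sums}, Proc.
Amer. Math. Soc. \textbf{123} (1995), 45--54.

\bibitem{Wilson}
R.~M. Wilson, \emph{A diagonal form for the incidence matrices of $t$-subsets vs.\
$k$-subsets}, European J. Combin. \textbf{11} (1990), 609--615.

\end{thebibliography}

\section{Appendix}
The results of \cite{DS} are given there one prime at a time. We show how to read them from
Theorem~\ref{main}.

Let $e_i$ be the multiplicity of $p^i$ as an elementary divisor of $A$. Since
$\sum_{\vec s}d(\vec s)=|\Omega|=f$, part (e) says that
\[
e_i=e_{3t-i}=\sum_{\gamma(\vec s)=i}d(\vec s)\quad(0\leq i<t),\qquad
\sum_{i=0}^te_i=g,\qquad\sum_{i=2t}^{3t}e_i=f,\qquad e_{4t}=1,
\]
that all other $e_i$ vanish, and that the same holds for $L$ except that $p^{4t}$ does not
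occur. This is the description in \cite[\S4]{DS}, where the set of $\vec s$ with
$\gamma(\vec s)=i$ is called $\Gamma(i)$.

For a prime $\ell\neq p$ with valuation $\nu_\ell$, the exponent
$\nu_\ell(x-m)+\nu_\ell(x)$ occurs $f-1$ times, the exponent $\nu_\ell(x)$ occurs a further
$g-f$ times, and all remaining nonzero exponents come from $E$. The table gives these
numbers in each nontrivial case of \cite[\S\S6--9]{DS}, labelled as in the arXiv version.
In the table $a$, $b$ and $c$ are the valuations so named in that case, and are $0$ when the
case does not define them.

\begin{center}
\begin{tabular}{|c|l|c|c|c|}
\hline
Matrix&Case in \cite{DS}&$\nu_\ell(x-m)$&$\nu_\ell(x)$&Exponents from $E$\\
\hline
$L'$&$\ell\nmid\theta$, (i)&$a$&$0$&none\\
&$\ell\nmid\theta$, (ii)&$0$&$a$&none\\
&$\ell\mid\theta$, (i), (ii)&$0$&$2a+b$&$2a$\\
&$\ell\mid\theta$, (iii)--(v)&$a+b$&$a$&$a,\ a$\\
\hline
$A'$&$\ell\nmid\theta$, (i)&$0$&$0$&$a$\\
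&$\ell\nmid\theta$, (ii)&$a$&$0$&$a$\\
&$\ell\mid\theta$, (i)&$a+b$&$a$&$a,\ a,\ 2a+b+c$\\
&$\ell\mid\theta$, (ii)&$0$&$a$&$a,\ a$\\
\hline
$L$&$\ell\nmid\theta$, (i)(a), (i)(b)&$a+b$&$0$&$b$\\
&$\ell\nmid\theta$, (i)(c)&$a$&$0$&$a$\\
&$\ell\nmid\theta$, (ii)(a)&$0$&$a$&$a$\\
&$\ell\nmid\theta$, (ii)(b)&$0$&$a+b$&$b$\\
&$\ell\mid\theta$, (i)&$a$&$b$&$b$\\
&$\ell\mid\theta$, (ii)(a)&$a$&$b$&$a+b$\\
&$\ell\mid\theta$, (ii)(b)&$0$&$b$&none\\
\hline
$A$&$\ell\nmid\theta$, (i)&$0$&$0$&$a$\\
&$\ell\nmid\theta$, (ii)&$a$&$0$&$a,\ a$\\
&$\ell\mid\theta$, (ii)&$0$&$0$&$a$\\
&$\ell\mid\theta$, (iii), (iv)&$a+b$&$0$&$b,\ a+b$\\
\hline
\end{tabular}
\end{center}

\end{document}
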